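\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[arrow,matrix]{xy}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\ih}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{AxiomMC}{Axiom MC}

\begin{document}
\title{A short proof of the homotopical Eilenberg--Kelly theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke's homotopical Eilenberg--Kelly theorem characterises, in terms of the internal hom, those monoidal skew closed model categories whose homotopy category is monoidal. We prove it by applying the Yoneda lemma to three diagrams of homotopy classes, without constructing a closed structure on the homotopy category. We also give short proofs of its symmetric variant and of the theorem on derived structure from which it was first deduced.
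\end{abstract}
\maketitle

\section{Introduction}
An adjunction
\begin{equation}\label{eq:adj}
\phi:\C(A\otimes B,C)\cong\C(A,[B,C])
\end{equation}
turns questions about a tensor product into questions about an internal hom. When $\otimes$ is skew monoidal, its constraints $l$, $r$ and $\alpha$ turn into maps
\[
v:\C(A,B)\to\C(I,[A,B]),\quad i:[I,A]\to A,\quad t:[A\otimes B,C]\to[A,[B,C]],
\]
and the Yoneda lemma shows that the first three are invertible exactly when the second three are. This result goes back to Eilenberg and Kelly \cite{EK}; for the skew setting see \cite{Street,Bourke,UVZ}.

In Theorem 5.12 of \cite{Bourke}\footnote{Results in \cite{Bourke} and \cite{BL} are numbered as in the arXiv versions.} Bourke proved an analogue for model categories. Under a compatibility condition, Axiom MC, the derived tensor product is monoidal exactly when $v$, $i$ and $t$ are invertible up to homotopy at suitably cofibrant and fibrant objects. He used this to construct the monoidal bicategories of Hyland and Power \cite{HP}, and the same framework has recently been applied to Gray-categories by Bourke and Lobbia \cite{BLo}.

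The proof in \cite{Bourke}, the only one known to us, applies the classical result inside $\Ho(\C)$. To do so it derives the skew closed structure and checks its five axioms (Lemma 5.4 and Theorem 5.5 of \emph{ibid.}), determines when the result is closed (Proposition 5.7), and matches it with the derived tensor product (Theorem 5.11 and the appendix). Most of this labour is caused by the constraint $L:[B,C]\to[[A,B],[A,C]]$, which places the possibly non-cofibrant object $[A,B]$ in a contravariant position.

Our observation is that all of these steps can be omitted. In the three equations relating $l,r,\alpha$ to $v,i,t$ the variables can be chosen so that \emph{every hom-set has cofibrant source and fibrant target}. The equations then pass unchanged to homotopy classes, where the Yoneda lemma applies as before.

The paper is arranged as follows. Section 2 recalls the definitions and proves two standard lemmas on homotopy classes. Section 3 proves the main result, Theorem~\ref{thm:main}, from those two lemmas. It continues with two complements, on which that proof does not depend: the symmetric variant, and the description of the derived closed structure. The second is proved in the appendix.

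\section{Skew structures and homotopy classes}

\subsection{Monoidal skew closed categories}
A \emph{skew monoidal} structure \cite{Szl} on a category $\C$ consists of a bifunctor $\otimes$, an object $I$ and natural maps $\alpha:(A\otimes B)\otimes C\to A\otimes(B\otimes C)$, $l:I\otimes A\to A$ and $r:A\to A\otimes I$. These satisfy the pentagon equation and
\begin{equation}\label{eq:units}
l\circ\alpha=l\otimes1,\quad (1\otimes l)\circ\alpha\circ(r\otimes 1)=1,\quad \alpha\circ r=1\otimes r,\quad l_I\circ r_I=1.
\end{equation}
The structure is \emph{monoidal} when $\alpha$, $l$ and $r$ are invertible.

A \emph{skew closed} structure \cite{Street} consists of a bifunctor $[-,-]:\C^{op}\times\C\to\C$, an object $I$ and maps $L:[B,C]\to[[A,B],[A,C]]$, $i:[I,A]\to A$ and $j:I\to[A,A]$, natural or extranatural in each variable, such that
\begin{gather*}
[L,1]\circ L\circ L=[1,L]\circ L,\qquad i\circ[j,1]\circ L=1,\\
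L\circ j=j,\qquad [1,i]\circ L=[i,1],\qquad i_I\circ j_I=1.
\end{gather*}
For $f:A\to B$ put $v(f)=[1,f]\circ j:I\to[A,B]$. The structure is \emph{closed} when $v$ and $i$ are invertible.

Suppose that $\C$ carries both structures, with the same $I$, together with natural bijections \eqref{eq:adj}. Write $u:A\to[B,A\otimes B]$ for the unit of the adjunction and put
\[
t=[u,1]\circ L:[A\otimes B,C]\to[A,[B,C]].
\]

\begin{Definition}
These data form a \emph{monoidal skew closed category} if
\begin{align}
\phi(f\circ l)&=v(f) &&\text{for all } f:A\to B,\label{eq:l}\\
f\circ r&=i\circ\phi(f) &&\text{for all } f:A\otimes I\to B,\label{eq:r}\\
\phi\phi(f\circ\alpha)&=t\circ\phi(f) &&\text{for all } f:A\otimes(B\otimes C)\to D.\label{eq:a}
\end{align}
\end{Definition}

\subsection{Background on model categories}
As in \cite{Bourke,Hovey}, model categories have functorial factorisations. We write $p:Q\to1$ and $q:1\to R$ for the resulting cofibrant and fibrant replacements, and $\C_c$ and $\C_f$ for the full subcategories of cofibrant and of fibrant objects. We use the following facts from Chapter 1 of \cite{Hovey}.
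\begin{itemize}
\item The inclusions induce equivalences $\Ho(\C_c)\to\Ho(\C)\leftarrow\Ho(\C_f)$.
\item A map of $\C$ is a weak equivalence if and only if it is invertible in $\Ho(\C)$.
\item For $X$ cofibrant and $Y$ fibrant, left and right homotopy are the same equivalence relation on $\C(X,Y)$, and the quotient $\pi(X,Y)$ is $\Ho(\C)(X,Y)$.
\item A left Quillen functor preserves weak equivalences between cofibrant objects, and dually (Ken Brown's lemma).
\end{itemize}
The notation $\pi(X,Y)$ is reserved for cofibrant $X$ and fibrant $Y$.

\begin{Lemma}\label{lem:yoneda}
A map $f:X\to X'$ of cofibrant objects is a weak equivalence if and only if $f^*:\pi(X',Y)\to\pi(X,Y)$ is bijective for all fibrant $Y$. A map $g:Y\to Y'$ of fibrant objects is a weak equivalence if and only if $g_*:\pi(X,Y)\to\pi(X,Y')$ is bijective for all cofibrant $X$.
\end{Lemma}
\begin{proof}
Apply the Yoneda lemma in $\Ho(\C)$, where each object is isomorphic to a fibrant one and to a cofibrant one.
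\end{proof}

\begin{Lemma}\label{lem:phi}
Let $F:\C\rightleftarrows\D:U$ be a Quillen adjunction, with $X\in\C$ cofibrant and $Y\in\D$ fibrant. Then transposition induces a bijection $\pi(FX,Y)\cong\pi(X,UY)$.
\end{Lemma}
\begin{proof}
The functor $F$ preserves coproducts, cofibrations and weak equivalences between cofibrant objects. So $FX$ is cofibrant, and $F$ sends a cylinder for $X$ to a cylinder for $FX$. Hence left homotopic maps $X\to UY$ have left homotopic transposes. Dually, $UY$ is fibrant and right homotopic maps $FX\to Y$ have right homotopic transposes.
\end{proof}

\section{Recognising homotopy monoidal structure}

\subsection{The left derived tensor product}
Let $\C$ be a model category with a monoidal skew closed structure. The compatibility condition of \cite{Bourke} is the following.

\begin{AxiomMC}
The object $I$ is cofibrant and, for every cofibrant $X$, the adjunction $-\otimes X\dashv[X,-]$ is Quillen and $X\otimes-$ preserves weak equivalences between cofibrant objects.
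\end{AxiomMC}

Thus for cofibrant $A,B$ and fibrant $C$ the object $A\otimes B$ is cofibrant, $[B,C]$ is fibrant, and Lemma~\ref{lem:phi} gives a bijection
\begin{equation}\label{eq:pi}
\phi:\pi(A\otimes B,C)\cong\pi(A,[B,C]).
\end{equation}

\begin{Remark}\label{rem:MC}
For a map $f$ of cofibrant objects, \eqref{eq:pi} identifies $(1\otimes f)^*$ with $[f,1]_*$. By Lemma~\ref{lem:yoneda} the last clause of Axiom MC may therefore be replaced by the condition that $[-,Y]$ preserves weak equivalences between cofibrant objects for every fibrant $Y$. Both forms appear in \cite{Bourke}.
\end{Remark}

Under Axiom MC the skew monoidal structure restricts to $\C_c$, where $\otimes$ preserves weak equivalences in each variable. So $\Ho(\C_c)$ is skew monoidal, with the constraints of $\C$. The \emph{left derived} structure is, by definition, its transport along the equivalence $\Ho(\C_c)\simeq\Ho(\C)$. It has tensor product $A\otimes_lB=QA\otimes QB$, unit $I$ and constraints
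\begin{equation}\label{eq:left}
\begin{gathered}
\alpha_l=(1\otimes p)^{-1}\circ\alpha\circ(p\otimes1),\\
l_l=p\circ l\circ(p\otimes1),\qquad r_l=(1\otimes p)^{-1}\circ r\circ p^{-1}.
\end{gathered}
\end{equation}

\begin{Definition}
$\C$ is \emph{homotopy monoidal} if the left derived structure is monoidal, and \emph{homotopy symmetric monoidal} if that monoidal structure also admits a symmetry.
\end{Definition}

\subsection{The homotopical Eilenberg--Kelly theorem}

\begin{Theorem}[Bourke]\label{thm:main}
A monoidal skew closed model category $\C$ satisfying Axiom MC is homotopy monoidal if and only if
\begin{enumerate}
\item $v:\C(A,B)\to\C(I,[A,B])$ induces a bijection on homotopy classes for all cofibrant $A$ and fibrant $B$;
\item $i:[I,B]\to B$ is a weak equivalence for all fibrant $B$; and
\item $t:[B\otimes C,D]\to[B,[C,D]]$ is a weak equivalence for all cofibrant $B,C$ and fibrant $D$.
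\end{enumerate}
More precisely, these conditions say respectively that $l$, $r$ and $\alpha$ are weak equivalences at all cofibrant objects.
\end{Theorem}
\begin{proof}
The left derived structure is monoidal exactly when the equivalent structure on $\Ho(\C_c)$ is, that is, when $l$, $r$ and $\alpha$ are weak equivalences at cofibrant objects. So it suffices to prove the last sentence.

Let $A$ be cofibrant and $B$ fibrant. By \eqref{eq:pi}, equations \eqref{eq:l} and \eqref{eq:r} pass to homotopy classes, the first showing in particular that $v$ respects homotopy. They give commutative triangles
\[
\xymatrix{
\pi(A,B)\ar[r]^-{l^*}\ar[dr]_-{v} & \pi(I\otimes A,B)\ar[d]^{\phi}_{\cong} &
\pi(A\otimes I,B)\ar[r]^-{r^*}\ar[d]_{\phi}^{\cong} & \pi(A,B)\\
& \pi(I,[A,B]) & \pi(A,[I,B])\ar[ur]_-{i_*}
}
\]
Likewise, for cofibrant $A,B,C$ and fibrant $D$, equation \eqref{eq:a} gives a commutative square
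\[
\xymatrix@C=3pc{
\pi(A\otimes(B\otimes C),D)\ar[r]^-{\alpha^*}\ar[d]_{\phi}^{\cong} & \pi((A\otimes B)\otimes C,D)\ar[d]^{\phi\phi}_{\cong}\\
\pi(A,[B\otimes C,D])\ar[r]_-{t_*} & \pi(A,[B,[C,D]]).
}
\]
Hence $l^*$, $r^*$ and $\alpha^*$ are bijective exactly when $v$, $i_*$ and $t_*$, respectively, are bijective. Here $l,r,\alpha$ are maps of cofibrant objects and $i,t$ are maps of fibrant objects. Letting all the objects vary and applying Lemma~\ref{lem:yoneda} gives the three equivalences.
\end{proof}

\begin{Remark}
The argument for $r$ and $\alpha$ is the usual comparison of conjugate transformations between Quillen functors; see Corollary 1.4.4(b) of \cite{Hovey}. Bourke uses that corollary to compare the two forms of Axiom MC. The point here is that the same argument proves the theorem itself, with no appeal to the skew closed axioms in either $\C$ or $\Ho(\C)$.
\end{Remark}

\subsection{The symmetric case}
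In \cite{Bourke} a \emph{symmetry} on a skew closed category is a natural isomorphism $s:[A,[B,C]]\cong[B,[A,C]]$ satisfying
\begin{gather}
s\circ s=1,\tag{S1}\\
s\circ[1,s]\circ s=[1,s]\circ s\circ[1,s],\tag{S2}\\
[1,L]\circ s=s\circ[1,s]\circ L,\tag{S3}
\end{gather}
and a unit axiom (S4), which we shall not need. There is no need to derive $s$ either. Following Bourke and Lack, we transpose it to the monoidal side, where it descends to $\Ho(\C_c)$ unchanged. The transposition, and the proof of the first claim below, are adapted from Theorem 3.4 and Proposition 2.12 of \cite{BL}. The idea that a symmetry forces associativity is credited in \cite{Bourke} to Street, and the classical form of the second claim to Day and Laplaza \cite{DL}.

\begin{Theorem}\label{thm:sym}
Let $\C$ satisfy Axiom MC and condition (1) of Theorem~\ref{thm:main}. If there is a natural isomorphism $s$ satisfying (S3) then $\C$ is homotopy monoidal. If $s$ also satisfies (S1) and (S2) then $\C$ is homotopy symmetric monoidal.
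\end{Theorem}
\begin{proof}
By Yoneda there is a natural isomorphism $\sigma_{X,A,B}:(X\otimes A)\otimes B\to(X\otimes B)\otimes A$ in $\C$ with $\phi\phi(f\circ\sigma)=s\circ\phi\phi(f)$. By this equation, \eqref{eq:a} and naturality of $\phi$, repeated transposition turns precomposition with $\sigma\otimes1$, $\sigma$, $\alpha\otimes1$ and $\alpha$, as maps out of $((X\otimes A)\otimes B)\otimes C$, into postcomposition with $s$, $[1,s]$, $t$ and $[1,t]$ respectively. Postcomposing (S3) with $[1,[u,1]]$ and using naturality of $s$ gives $[1,t]\circ s=s\circ[1,s]\circ t$. Therefore
\begin{equation}\label{eq:s3}
\sigma\circ\alpha_{X\otimes A,B,C}=(\alpha_{X,B,C}\otimes1)\circ\sigma\circ(\sigma\otimes1).
\end{equation}
In the same way (S1) and (S2), when they hold, give
\begin{equation}\label{eq:s12}
\sigma\circ\sigma=1,\qquad(\sigma\otimes1)\circ\sigma\circ(\sigma\otimes1)=\sigma\circ(\sigma\otimes1)\circ\sigma.
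\end{equation}

Now work in $\Ho(\C_c)$. It inherits $\sigma$ and these equations, and its $l$ is invertible by Theorem~\ref{thm:main}. We obtain a natural isomorphism
\[
c_{A,B}=(l\otimes1)\circ\sigma_{I,A,B}\circ(l\otimes1)^{-1}:A\otimes B\to B\otimes A.
\]
By the first equation of \eqref{eq:units}, $\alpha_{I,B,C}$ is invertible. So is $\alpha_{I\otimes A,B,C}$ by \eqref{eq:s3}, and hence $\alpha_{A,B,C}$ by naturality. By the second equation of \eqref{eq:units}, $r_A\otimes1_I$ is now invertible. Naturality of $c$ shows that $1_I\otimes r_A$ is invertible, and naturality of $l$ that $r_A$ is. This proves the first claim.

For the second, Mac Lane's coherence theorem allows us to suppress $\alpha$, $l$ and $r$. At $X=I$ equation \eqref{eq:s3} becomes
\begin{equation}\label{eq:hex}
c_{A,B\otimes C}=\sigma_{B,A,C}\circ(c_{A,B}\otimes1).
\end{equation}
Using this on both sides of the second equation of \eqref{eq:s12}, again at $X=I$, we find
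\[
(c_{B,C}\otimes1)\circ c_{A,B\otimes C}=c_{A,C\otimes B}\circ\sigma_{A,B,C}.
\]
By naturality of $c$ the left side equals $c_{A,C\otimes B}\circ(1\otimes c_{B,C})$, so that $\sigma_{A,B,C}=1\otimes c_{B,C}$. Thus \eqref{eq:hex} is the hexagon axiom for $c$, whilst $\sigma\circ\sigma=1$ gives $c\circ c=1$. So $c$ is a symmetry on $\Ho(\C_c)$, which we transport to $\Ho(\C)$.
\end{proof}

\subsection{The right derived internal hom}
Theorems~\ref{thm:main} and~\ref{thm:sym} suffice for the applications to pseudo-commutative 2-monads and to bicategories in Sections 6 and 7 of \cite{Bourke}, since the conditions checked there are among (1)--(3). For completeness we also recover Theorem 5.11 of \emph{ibid.}, with its explicit constraints.

Assume Axiom MC. By lifting against trivial fibrations, choose $e:I\to QI$ with $p\circ e=1$ and maps $k:Q[QC,RA]\to[QC,QRA]$ with $[1,p]\circ k=p$.

\begin{Theorem}[Bourke]\label{thm:derived}
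The left derived structure is part of a monoidal skew closed structure on $\Ho(\C)$ with internal hom $[A,B]_r=[QA,RB]$, adjointness isomorphism $\phi^d(f)=\phi(q\circ f)\circ p^{-1}$ and constraints
\[
L_r=[k,q]\circ L\circ[Qq,1]^{-1},\qquad i_r=q^{-1}\circ i\circ[e,1],\qquad j_r=[p,q]\circ j.
\]
Its skew closed part is closed if and only if conditions (1) and (2) of Theorem~\ref{thm:main} hold.
\end{Theorem}

In the latter case $\C$ is called \emph{homotopy closed}. This is the hypothesis of the symmetric Theorem 5.13 of \cite{Bourke}, which is therefore contained in Theorem~\ref{thm:sym}. We note that Theorem 5.5 of \cite{Bourke} also derives skew closed structures having no adjoint tensor product; that separate situation is not treated here.

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:derived}}
We use the following purely categorical result, from Section 8 of \cite{Street}.

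\begin{Theorem}[Street]\label{thm:street}
Given a skew monoidal category with a bifunctor $[-,-]$ and natural bijections \eqref{eq:adj}, there are unique $L$, $i$ and $j$ making it monoidal skew closed.
\end{Theorem}

This supplies the skew closed axioms on $\Ho(\C)$, so that we have only to identify the constraints. It is easiest to begin with replacements that leave cofibrant, respectively fibrant, objects alone.

\subsubsection*{Construction}
Regard $\Ho(\C_c)$ and $\Ho(\C_f)$ as full subcategories of $\Ho(\C)$. Choose inverse equivalences $\bar Q$ and $\bar R$ to the inclusions, with isomorphisms $\bar Q\cong1\cong\bar R$ that are identities at cofibrant and at fibrant objects respectively. By Remark~\ref{rem:MC} and Ken Brown's lemma, $[-,-]:\C_c^{op}\times\C_f\to\C_f$ preserves weak equivalences. So we have bifunctors on $\Ho(\C)$ given by
\[
A\boxtimes B=\bar QA\otimes\bar QB,\qquad\ih{A,B}=[\bar QA,\bar RB].
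\]
Transport from $\Ho(\C_c)$ makes $\boxtimes$ skew monoidal, with the constraints of $\C$ at cofibrant objects. The bijections \eqref{eq:pi} are natural in maps of $\C_c$ and $\C_f$, hence in the inverses of weak equivalences, and hence in all maps of $\Ho(\C_c)$ and $\Ho(\C_f)$. They therefore extend to natural bijections
\[
\phi:\Ho(\C)(A\boxtimes B,C)\cong\Ho(\C)(A,\ih{B,C}).
\]
Theorem~\ref{thm:street} now provides $L'$, $i'$ and $j'$, with associated maps $v'$ and $t'$.

\subsubsection*{Comparison with $\C$}
By \eqref{eq:l}--\eqref{eq:a} in $\Ho(\C)$, the three diagrams in the proof of Theorem~\ref{thm:main} also commute with $v',i',t'$ in place of $v,i,t$. By Yoneda,
\[
v'=v,\qquad i'=i,\qquad t'=t
\]
at the objects named in conditions (1), (2) and (3) respectively. Since $v'$ and $i'$ are natural on $\Ho(\C)$, they are invertible at all objects exactly when (1) and (2) hold.

To identify $L'$, observe that in any monoidal skew closed category a map $g:X\otimes C\to A$ has transpose $\phi(g)=[1,g]\circ u$. Naturality of $L$ thus gives
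\[
[\phi(g),1]\circ L=t\circ[g,1]:[A,B]\to[X,[C,B]].
\]
Take $X$ and $C$ cofibrant, $B$ fibrant, and $A$ both cofibrant and fibrant. The right side is then the same whether formed in $\C$ or in $\Ho(\C)$. So for every $h:X\to[C,A]$ in $\C$ we have
\begin{equation}\label{eq:L}
\ih{h,1}\circ L'=[h,1]\circ L\quad\text{in }\Ho(\C).
\end{equation}

\subsubsection*{The formulae}
Finally, transport the whole structure along the natural isomorphisms
\[
p\boxtimes p:QA\otimes QB\to A\boxtimes B,\qquad\theta=\ih{p,q}:\ih{A,B}\to[QA,RB].
\]
This does not affect whether it is closed. By naturality the skew monoidal constraints become \eqref{eq:left} and the adjointness isomorphism becomes $\phi^d$. Naturality of $i'$, $v'$ and $v$ shows that the closed unit constraints become
\begin{gather*}
i'\circ\theta^{-1}=q^{-1}\circ i\circ[p,1]^{-1}=q^{-1}\circ i\circ[e,1]=i_r,\\
\theta\circ j'=v'(q\circ p)=v(q\circ p)=[p,q]\circ j=j_r.
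\end{gather*}
Write $w=q\circ p:QA\to RA$, which also equals $p_{RA}\circ Qq$. The remaining constraint $[A,B]_r\to[[C,A]_r,[C,B]_r]_r$ is
\begin{align*}
\theta\circ\ih{\theta^{-1},\theta}\circ L'\circ\theta^{-1}
&=\ih{p,q}\circ L'\circ\ih{w^{-1},1}\\
&=\ih{k,q}\circ L'\circ\ih{w^{-1}\circ p_{RA},1}\\
&=[k,q]\circ L\circ[Qq,1]^{-1}=L_r.
\end{align*}
The first step is naturality and extranaturality of $L'$ in the isomorphisms $q_A$, $q_B$ and $p_C$. The second uses $p=[1,p_{RA}]\circ k$ and naturality of $L'$ in $p_{RA}$. The third uses $w^{-1}\circ p_{RA}=(Qq)^{-1}$ together with \eqref{eq:L} for $h=k$, which applies because $QRA$ is both cofibrant and fibrant.\qed

\end{document}
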